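\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ec}{{\mathcal{E}}}
\newcommand{\Fc}{{\mathcal{F}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\te}{{\tilde{e}}}
\newcommand{\tf}{{\tilde{f}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\plim}{\operatorname*{\mathit{p}-lim}}

\begin{document}

\title[Density and Relative Measure of Localized Frames]
{Density and Relative Measure of Localized Frames: \\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


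\keywords{Density, frames, localization, mass transport, overcompleteness,
relative measure, Riesz bases.}

\subjclass[2020]{Primary 42C15; Secondary 43A07}

\begin{abstract}
The Density--Relative Measure Theorem of Balan, Casazza, Heil, and Landau
compares two mutually localized frame sequences, one of them indexed by a
discrete abelian group $G$.
It states that their relative measures differ by a factor equal to the density
of the other index set.
We give a short, self-contained proof under the original hypotheses.
The two sides of the identity are averages of two bounded functions on $G$,
and the difference of these functions is a uniformly convergent series whose
terms each have the form ``a function minus one of its translates.''
This replaces the interior, annular, and exterior estimates of earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

The overcompleteness of a finite frame can be found by counting: the average
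of the inner products $\ip{f_i}{\tf_i}$ between the frame and its canonical
dual is the dimension divided by the number of vectors.
Balan, Casazza, Heil, and Landau showed that this fact has an
infinite-dimensional counterpart.
They considered frame sequences $\Fc = \set{f_i}_{i \in I}$ and
$\Ec = \set{e_j}_{j \in G}$, with $G$ a discrete abelian group, and a map
$a \colon I \to G$ such that $\ip{f_i}{e_j}$ is small when $a(i)$ is far
from~$j$.
Their main result, \cite[Thm.~3.4]{BCHL06a}, is the identity
\begin{equation} \label{identity}
\cM_\Fc(\Ec;p,c) = D(p,c) \cdot \cM_\Ec(\Fc;p,c)
\end{equation}
between the relative measures of the two sequences and the density of $I$.
Identities of this type lead to density theorems for Gabor frames
\cite{BCHL06b}, and are used to construct frames and Riesz sequences near the
critical density \cite{BV25}, \cite{BV26}.

The purpose of this paper is to give a simpler proof of that theorem, with no
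change in its hypotheses or conclusions.
We first describe the earlier arguments.

The proof in \cite{BCHL06a} begins with the array
\begin{equation} \label{array}
m_{ij} = \ip{f_i}{e_j} \, \ip{\te_j}{\tf_i}, \qquad i \in I, \ j \in G.
\end{equation}
It fixes a large box in $G$ and estimates the entries that connect the box to
its complement.
To do so it introduces a larger and a smaller box, and bounds four double sums.
The most economical later treatment known to us is that of Mitkovski and
Ramirez \cite[Lem.~3.1, Props.~3.3 and~3.5]{MR20}.
They isolate two cross terms, reduce each to a double integral of squares by
two applications of the Cauchy--Schwarz inequality, and split that integral
into an annular part and a distant part.
Related estimates occur in \cite{NO12}, \cite{FGHKR17}, \cite{CV23},
\cite{BV25}.
A different approach to density inequalities, through groupoids and invariant
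measures, is developed in \cite{ER22}.

Our proof does not cut the array along the averaging box.
We sum it along its diagonals instead, which gives a single identity between
functions on $G$, valid before any averaging box has been chosen.
There are then no cross terms to estimate and no points of $I$ to count in
annuli.
The only boundary effect that remains is the fact that a bounded function and
a fixed translate of it have nearly the same average over a large box.
The saving comes from using the translations of $G$, which are part of the
setting of \cite{BCHL06a}.
We make no claim about the general metric measure spaces treated in
\cite{FGHKR17}, \cite{MR20}, \cite{BV25}.

The ingredients have the following sources.
The array \eqref{array}, the formulas for its row and column sums, and the
Cauchy--Schwarz bound on its tails are taken from \cite{BCHL06a}.
Grouping the entries of an array by displacement is the standard proof of the
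mass-transport principle on a group; see \cite{Hag97}, \cite{BLPS99},
\cite[Sec.~8.1]{LP16}.
The same mechanism makes an invariant mean into a trace on the uniform Roe
algebra \cite[Thm.~4.6]{Roe03}, and a related trace property for
non-expansive operators appears in \cite{BL07}.
Our contribution is the observation that column and row decay supply the
uniform convergence needed to apply this device to \eqref{array}.
No result from any of these works is assumed below.

\subsection{Outline}

Section~\ref{defsec} recalls the definitions, and Section~\ref{mainsec}
contains the proof, which runs as follows.
For $j \in G$, let $u(j)$ be the sum of column $j$ of \eqref{array}, and let
$v(j)$ be the total of all the rows $i$ with $a(i) = j$.
The two sides of \eqref{identity} are the limiting averages of $u$ and $v$.
If $w_k(j)$ is the part of column $j$ that lies on the diagonal
$a(i) - j = k$, then
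\begin{equation} \label{key}
u(j) - v(j) = \sum_{k \in G} \bigl( w_k(j) - w_k(j-k) \bigr).
\end{equation}
Each term on the right has limiting average zero, and localization makes the
series converge uniformly.
Hence $u - v$ has limiting average zero.

\subsection{General Notation}

We fix a separable Hilbert space $H$, a countable set $I$, a group
$$G = \prod_{t=1}^d \alpha_t \Z \, \times \, G_0,$$
where $\alpha_t > 0$ and $G_0$ is a finite abelian group,
and a map $a \colon I \to G$.
For $k = (\alpha_1 n_1, \dots, \alpha_d n_d, g) \in G$, let $|k|$ be the
largest of the numbers $|\alpha_t n_t|$ and $\delta(g)$, where
$\delta(0) = 0$ and $\delta(g) = 1$ for $g \ne 0$.
Boxes and their preimages are written
$$S_N(j) = \set{k \in G : |k-j| \le N/2},
\qquad
I_N(j) = a^{-1}(S_N(j)).$$
Note that $S_N(j) = j + S_N(0) = j - S_N(0)$.
Translation of a function on $G$ is denoted by
$T_k\varphi(j) = \varphi(j-k)$.

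If $p$ is a free ultrafilter on $\N$, then every bounded scalar sequence has a
$p$-limit.
These limits preserve sums and products, and agree with ordinary limits when
the latter exist.

\subsection{Notation for Frames}

The facts in this subsection can be found in \cite{Chr03}.
We call $B$ a \emph{Bessel bound} for $\Fc = \set{f_i}_{i \in I}$ if
$\sum_i |\ip{h}{f_i}|^2 \le B \norm{h}^2$ for all $h \in H$.
This forces $\norm{f_i}^2 \le B$.
If the same sum is also at least $A \norm{h}^2$, for some $A > 0$ and all $h$
in the closed span of $\Fc$, then $\Fc$ is a \emph{frame sequence}.
It is a \emph{frame for $H$} if that span is $H$.

For a frame sequence, the operator $Sh = \sum_i \ip{h}{f_i} f_i$ is invertible
on the closed span, and the vectors $\tf_i = S^{-1} f_i$ form another frame
sequence, the \emph{canonical dual}.
The orthogonal projection onto the closed span is
\begin{equation} \label{proj}
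P_\Fc h = \sum_{i \in I} \ip{h}{f_i} \, \tf_i
        = \sum_{i \in I} \ip{h}{\tf_i} \, f_i,
\qquad h \in H.
\end{equation}
A \emph{Riesz basis} is a frame for $H$ that is biorthogonal to its canonical
dual.

\section{Density, Localization, and Relative Measure} \label{defsec}

The definitions in this section are those of \cite{BCHL06a}.
Throughout, $\Fc = \set{f_i}_{i \in I}$ and $\Ec = \set{e_j}_{j \in G}$ are
frame sequences in $H$, $p$ is a free ultrafilter, and
$c = (c_N)_{N \in \N}$ is a sequence of centers in $G$.

\begin{definition}[Density]
Put $d_N(j) = |I_N(j)| / |S_N(j)|$.
The \emph{lower} and \emph{upper densities} are
$$D^-(I,a) = \liminf_{N \to \infty} \inf_{j \in G} d_N(j),
\qquad
D^+(I,a) = \limsup_{N \to \infty} \sup_{j \in G} d_N(j),$$
and the density along $p$ and $c$ is $D(p,c) = \plim_N d_N(c_N)$.
\qed
\end{definition}

\begin{definition}[Localization]
The triple $(\Fc,a,\Ec)$ has \emph{$\ell^2$-column decay} if
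\begin{equation} \label{column}
\lim_{R \to \infty} \, \sup_{j \in G}
\sum_{i \in I \setminus I_R(j)} |\ip{f_i}{e_j}|^2 = 0,
\end{equation}
and it has \emph{$\ell^2$-row decay} if
\begin{equation} \label{row}
\lim_{R \to \infty} \, \sup_{i \in I}
\sum_{j \in G \setminus S_R(a(i))} |\ip{f_i}{e_j}|^2 = 0.
\end{equation}
No decay is required of the dual sequences.
\qed
\end{definition}

\begin{definition}[Relative Measure]
Put
$$r_N(j) = \frac1{|I_N(j)|} \sum_{i \in I_N(j)} \ip{P_\Ec f_i}{\tf_i},
\qquad
s_N(j) = \frac1{|S_N(j)|} \sum_{l \in S_N(j)} \ip{P_\Fc \te_l}{e_l},$$
where an average over the empty set is taken to be $0$.
The \emph{relative measures} are
$$\cM_\Ec(\Fc;p,c) = \plim_{N \in \N} r_N(c_N),
\qquad
\cM_\Fc(\Ec;p,c) = \plim_{N \in \N} s_N(c_N).$$
When $\Ec$ is a frame for $H$, the numbers $r_N(j)$ are real and do not depend
on $\Ec$.
We then write $\cM(\Fc;p,c)$ for $\cM_\Ec(\Fc;p,c)$, and set
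$$\cM^-(\Fc) = \liminf_{N \to \infty} \inf_{j \in G} r_N(j),
\qquad
\cM^+(\Fc) = \limsup_{N \to \infty} \sup_{j \in G} r_N(j).
\quad\qed$$
\end{definition}

\section{Density and Overcompleteness} \label{mainsec}

\subsection{Averages and Translations}

For $\varphi \in \ell^\infty(G)$, write
$$A_N\varphi(j) = \frac1{|S_N(j)|} \sum_{l \in S_N(j)} \varphi(l).$$
The operator $A_N$ is linear, and
$\norm{A_N\varphi}_\infty \le \norm{\varphi}_\infty$.
We need one standard fact about it, the F{\o}lner property of boxes.

\begin{lemma} \label{translate}
If $\varphi \in \ell^\infty(G)$ and $k \in G$, then
$\norm{A_N(\varphi - T_k\varphi)}_\infty \to 0$ as $N \to \infty$.
\end{lemma}

\begin{proof}
Write $k = (\alpha_1 n_1, \dots, \alpha_d n_d, g)$.
For $N \ge 2$, the box $S_N(j)$ is the product of $G_0$ and $d$ arithmetic
progressions, with steps $\alpha_t$ and lengths
$L_t = 2\lfloor N/(2\alpha_t) \rfloor + 1$.
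For large $N$, the fraction of its points that it shares with $S_N(j-k)$ is
therefore $\theta_N = \prod_t (1 - |n_t|/L_t)$, which tends to $1$.
The shared points cancel in $A_N\varphi(j) - A_N\varphi(j-k)$, so
$\norm{A_N(\varphi - T_k\varphi)}_\infty
\le 2(1-\theta_N) \norm{\varphi}_\infty$.
\end{proof}

\subsection{The Identity Between Density and Relative Measure}

We can now prove \cite[Thm.~3.4]{BCHL06a}.

\begin{theorem}[Density--Relative Measure] \label{main}
Suppose that $\Fc = \set{f_i}_{i \in I}$ and $\Ec = \set{e_j}_{j \in G}$ are
frame sequences in $H$, that $D^+(I,a) < \infty$, and that $(\Fc,a,\Ec)$
satisfies the decay conditions \eqref{column} and \eqref{row}.

\begin{enumerate}
\item[(a)]
We have $\norm{s_N - d_N r_N}_\infty \to 0$.
Thus, for any sequence of centers $c$,
$$\lim_{N \to \infty} \bigl[ s_N(c_N) - d_N(c_N) \, r_N(c_N) \bigr] = 0.$$

\item[(b)]
For any sequence of centers $c$ and any free ultrafilter $p$,
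$$\cM_\Fc(\Ec;p,c) = D(p,c) \cdot \cM_\Ec(\Fc;p,c).$$
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Since $D^+(I,a) < \infty$, there is an $N$ with
$\sup_j |I_N(j)| < \infty$, and so $K = \sup_j |a^{-1}(j)|$ is finite.
Let $B$ be a common Bessel bound for $\Fc$, $\Ec$, and their canonical duals.
Every row and column of the matrices $[\ip{f_i}{e_j}]$ and
$[\ip{\te_j}{\tf_i}]$ then has $\ell^2$-norm at most $B$.
Hence every row and column of
$m_{ij} = \ip{f_i}{e_j} \ip{\te_j}{\tf_i}$ has $\ell^1$-norm at most $B^2$.

Define bounded functions on $G$ by
$$u(j) = \sum_{i \in I} m_{ij},
\qquad
v(j) = \sum_{i \in a^{-1}(j)} \, \sum_{l \in G} m_{il},
\qquad
w_k(j) = \sum_{i \in a^{-1}(j+k)} m_{ij}.$$
By \eqref{proj} we have $\sum_i m_{ij} = \ip{P_\Fc \te_j}{e_j}$ and
$\sum_l m_{il} = \ip{P_\Ec f_i}{\tf_i}$.
Therefore $s_N = A_N u$ and $d_N r_N = A_N v$.

Given $\eps > 0$, choose $R$ so that the suprema in \eqref{column} and
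\eqref{row} are both at most $\eps^2$.
Noting that $T_k w_k(j) = \sum_{i \in a^{-1}(j)} m_{i,j-k}$, we obtain from
the Cauchy--Schwarz inequality that, for every $j \in G$,
\begin{align*}
\biggl| u(j) - \sum_{k \in S_R(0)} w_k(j) \biggr|
& = \biggl| \sum_{i \in I \setminus I_R(j)} m_{ij} \biggr|
  \le B\eps, \\[1 \jot]
\biggl| v(j) - \sum_{k \in S_R(0)} T_k w_k(j) \biggr|
& = \biggl| \sum_{i \in a^{-1}(j)} \, \sum_{l \in G \setminus S_R(j)}
    m_{il} \biggr|
  \le KB\eps.
\end{align*}
Thus $u - v$ is uniformly within $(1+K)B\eps$ of the finite sum
$\sum_{k \in S_R(0)} (w_k - T_k w_k)$.
Applying Lemma~\ref{translate} to each term of that sum gives
$$\limsup_{N \to \infty} \norm{A_N(u-v)}_\infty \le (1+K)B\eps.$$
Letting $\eps \to 0$ proves (a).

\medskip
(b) We have $0 \le d_N \le K$ and $|r_N|$, $|s_N| \le B^2$, so all three
$p$-limits exist.
Now take the $p$-limit in (a).
\end{proof}

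The series \eqref{key} converges pointwise even without localization.
The decay conditions serve only to make the convergence uniform, and the next
example shows why this matters.

\begin{example}
Let $I = G = \Z$, let $\Fc = \Ec$ be an orthonormal basis, and let
$a(i) = 2i$.
Then $w_k$ and $T_k w_k$ are the indicator functions of $\set{k}$ and
$\set{2k}$, respectively.
Summing over $k$ gives $u = 1$ and $v = \chi_{2\Z}$, whose limiting averages
are $1$ and~$\frac12$.
\qed
\end{example}

\subsection{Application to Riesz Reference Bases}

For completeness, we deduce the form of the theorem that is highlighted in the
introduction of \cite{BCHL06a}.

\begin{corollary}
In addition to the hypotheses of Theorem~\ref{main}, assume that $\Fc$ is a
frame for $H$ and that $\Ec$ is a Riesz basis for $H$.
Then $D^-(I,a) \ge 1$, and for all $p$ and $c$,
$$\cM^-(\Fc) = \frac1{D^+(I,a)}, \qquad
\cM(\Fc;p,c) = \frac1{D(p,c)}, \qquad
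\cM^+(\Fc) = \frac1{D^-(I,a)}.$$
\end{corollary}

\begin{proof}
Both projections are the identity and $\ip{\te_j}{e_j} = 1$, so $s_N = 1$.
By Theorem~\ref{main}(a), $d_N r_N \to 1$ uniformly on $G$.
Also,
$$\ip{f_i}{\tf_i} = \ip{S\tf_i}{\tf_i}
= \sum_{i' \in I} |\ip{f_{i'}}{\tf_i}|^2 \ge |\ip{f_i}{\tf_i}|^2,$$
so $0 \le r_N \le 1$.
Hence $d_N \ge d_N r_N$, which shows that $D^-(I,a) \ge 1$ and that
$\frac12 \le d_N \le K$ for large $N$.
Consequently $\norm{r_N - 1/d_N}_\infty \to 0$.
The three equalities follow by applying
$\liminf_N \inf_j$, the $p$-limit along $c$, and $\limsup_N \sup_j$,
respectively.
\end{proof}

\end{document}
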